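\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\tW}{\mathfrak t_W}
\newcommand{\N}{\mathcal N}

\title{Chiral Left-Right Unification on Five-Dimensional Orbifolds:\\
an Anomaly-Free $SU(4)_W$ Model and a Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Yang proposed to remove the anomalous $U(1)_Z$ of $SU(4)_W$ left-right unification by the outer automorphism $SU(4)\to SO(4)$. No $SU(4)$ multiplet contains a quark or lepton doublet in that embedding. We show that the symplectic outer automorphism at one fixed point, combined with an inner parity at the other, gives exactly the gauge group and chiral fermions of the minimal left-right model. Perturbative and global anomalies cancel at each fixed point, without Chern-Simons terms or brane fermions. We then classify all five-dimensional orbifolds in which $SU(2)_L\times SU(2)_R$ lies in one simple factor, the unbroken group is exactly the left-right or the Pati-Salam group, and the bulk fermions give standard chiral generations. We allow any compact group, any representations, and inner or outer parities that need not commute. There are exactly seven solutions for the simple factor and its parities. Only two reduce its rank: the $SU(4)_W$ model and a $Spin(12)$ model. In the $SU(4)_W$ model the left-right symmetric point is a global minimum of the one-loop Wilson line potential for all parity-symmetric bulk masses if and only if there are at most three generations.
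\end{abstract}

\section{Introduction}

Left-right models explain parity violation by spontaneous symmetry breaking \cite{lr}. They are based on
\[
G_{LR}=SU(3)_C\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}
\]
or on the Pati-Salam group $G_{PS}=SU(4)_{PS}\times SU(2)_L\times SU(2)_R$ \cite{ps}. The equality of the two weak couplings is an input in both. It can be derived if the two $SU(2)$ factors lie in one simple group, and an orbifold can then break that group and remove the mirror fermions at the same time.

Several such constructions exist. Inner parities of $SU(4)_W$ \cite{shafi,gmn,cf} leave an extra $U(1)_Z$ under which the quarks and leptons are anomalous. Identifying this $U(1)$ with $B-L$ was tried in \cite{blwy}, where either the quarks or the leptons have to be placed on a brane. There are also models based on $Sp(4)\simeq SO(5)$ \cite{cf,acp}, $SO(10)$ \cite{so10} and $SO(11)$ \cite{cf,hy}. Commuting inner parities of the classical groups were surveyed for vacuum stability in \cite{cacc1}, and the survey was extended to exceptional groups in \cite{cacc2}. Outer automorphisms lower the rank, but they act on matter in a vector-like way, and the usual remedy is to add chiral fields on a brane \cite{hmr,quiros}. Recent rank-reducing models use six dimensions \cite{kky}.

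Li, Wang and Yang \cite{lwy} proposed to remove $U(1)_Z$ with the outer automorphism $SU(4)\to SO(4)$. They argued that Chern-Simons terms and localized fermions can then be avoided if the two parities coincide, and noted that localized anomalies remain in general when the parities differ. As we show below, their embedding cannot give the quarks and leptons from $SU(4)$ multiplets. This leaves two questions. Can rank reduction give a chiral, anomaly-free left-right model from bulk fields alone? Which groups and parities can do so?

We answer both. The answer to the first is yes, and it requires two different parities, one outer and one inner. The answer to the second is a complete list, Table~\ref{tab}. The $Sp(4)$, $Spin(10)$ and $Spin(11)$ entries are known models or simple variants of them. The new results are the completeness of the list and the two rank-reducing entries, which we have not found in the literature.

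Section~\ref{s2} constructs the $SU(4)_W$ model and shows that its anomalies cancel. Section~\ref{s3} proves the classification, including unification with $SU(4)_{PS}$. Section~\ref{s4} treats left-right parity, the Higgs sector and the vacuum of the $SU(4)_W$ model. Section~\ref{s5} concludes.

\section{The $SU(4)_W\times U(1)_{B-L}$ model}\label{s2}

\subsection{Basic structure}

The orbifold is the interval $0\le y\le L$, with fixed points $O$ at $y_0=0$ and $O'$ at $y_1=L$. The parities are automorphisms $\sigma_0,\sigma_1$ of the bulk gauge algebra with $\sigma_i^2=1$. The gauge field and a Dirac fermion in a representation $\rho$ obey
\begin{gather}
A_\mu(y_i-y)=\sigma_iA_\mu(y_i+y),\qquad A_5(y_i-y)=-\sigma_iA_5(y_i+y),\nonumber\\
\Psi(y_i-y)=\gamma P_i\Psi(y_i+y),\qquad P_i^2=1,\qquad P_i\rho(X)P_i=\rho(\sigma_iX).\label{bc}
\end{gather}
Here $\gamma=+1$ on left-handed and $\gamma=-1$ on right-handed spinors. The left-handed zero modes have $P_0=P_1=+1$, and the right-handed ones have $P_0=P_1=-1$.

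Let $Q={\bf3}_{1/3}\oplus{\bf1}_{-1}$ under $SU(3)_C\times U(1)_{B-L}$. This is the ${\bf4}$ of $SU(4)_{PS}$. A \emph{standard generation} consists of a left-handed $(Q,{\bf2},{\bf1})$ and a right-handed $(Q,{\bf1},{\bf2})$.

In this section the bulk group is $SU(3)_C\times SU(4)_W\times U(1)_{B-L}$, and the parities act only on $SU(4)_W$. Under $S(U(2)\times U(2))\simeq SU(2)_L\times SU(2)_R\times U(1)_Z$ the fundamental representation is
\[
F=E_L\oplus E_R,\qquad E_L=({\bf2},{\bf1})_{+1},\quad E_R=({\bf1},{\bf2})_{-1}.
\]

\subsection{Orthogonal outer automorphism breaking}

The parity used in \cite{lwy} is $X\mapsto -X^T$. It preserves $SO(4)$, under which $F=({\bf2},{\bf2})$. The element $(-1,-1)$ of $SU(2)_L\times SU(2)_R$ acts trivially on $F$. It therefore acts trivially on every irreducible representation of $SU(4)$, since each occurs in a tensor power of $F$. On $({\bf2},{\bf1})$ and $({\bf1},{\bf2})$ it acts as $-1$. Hence no $SU(4)$ multiplet contains a quark or lepton doublet. The zero modes found in \cite{lwy} are bidoublets, which cannot be read as one left and one right doublet.

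\subsection{Symplectic outer automorphism breaking}

We take instead
\begin{equation}\label{twist}
\sigma_0X=-JX^TJ^{-1},\qquad \sigma_1X=pXp,\qquad
J=\begin{pmatrix}i\tau_2&0\\0&i\tau_2\end{pmatrix},\quad
p=\begin{pmatrix}1_2&0\\0&-1_2\end{pmatrix}.
\end{equation}
The two parities commute. The gauge group is $Sp(4)$ at $O$ and $S(U(2)\times U(2))$ at $O'$, and
\[
{\bf15}=({\bf3},{\bf1})^{++}\oplus({\bf1},{\bf3})^{++}\oplus({\bf2},{\bf2})^{+-}\oplus({\bf2},{\bf2})^{--}\oplus({\bf1},{\bf1})^{-+}.
\]
The last term is $U(1)_Z$, which has no zero mode. The unbroken group is exactly $G_{LR}$.

For each generation we introduce Dirac fermions $\Psi_1\in Q\otimes F$ and $\Psi_2\in Q\otimes F^*$, with
\begin{equation}\label{ferm}
P_0(\Psi_1,\Psi_2)=(J\Psi_2,\,J^{-1}\Psi_1),\qquad P_1(\Psi_1,\Psi_2)=(p\Psi_1,\,p\Psi_2).
\end{equation}
These commute and satisfy (\ref{bc}). The subspace with $P_0=P_1=+1$ is $\Psi_1=J\Psi_2\in(Q,{\bf2},{\bf1})$. The subspace with $P_0=P_1=-1$ is $\Psi_1=-J\Psi_2\in(Q,{\bf1},{\bf2})$. So the fermion zero modes are exactly one standard generation.

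It is useful to unfold the interval. For $y>0$ set $\Psi(y)=\Psi_1(y)$ and $\Psi(-y)=\gamma J\Psi_2(y)$. The condition at $O$ says that $\Psi$ is continuous. We obtain a single Dirac field in $Q\otimes F$ on $[-L,L]$, with $\gamma\Psi=p\Psi$ at both ends. Bulk masses $m_1,m_2$ become $m_1$ for $y>0$ and $-m_2$ for $y<0$. They change the profiles of the zero modes but not their number.

\subsection{Anomaly cancellation}

\paragraph{Perturbative anomalies.}
Let $I(\rho)=[\hat A\,{\rm ch}\,\rho]_6$ be the anomaly polynomial of a left-handed Weyl fermion. Let $R_i^\pm$ be the eigenspaces of $P_i$, regarded as representations of the gauge group at that fixed point. With no Chern-Simons term, the anomaly localized there is \cite{acg,sssz,gq}
\begin{equation}\label{loc}
I_i=\tfrac12\left[I(R_i^+)-I(R_i^-)\right].
\end{equation}
At $O$ both eigenspaces are isomorphic to $Q\otimes F$, so $I_0=0$. At $O'$,
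\[
R_1^+-R_1^-=Q\otimes(E_L+E_L^*-E_R-E_R^*).
\]
The second factor has rank zero and is self-conjugate, so its Chern character has no terms of degree $0$, $2$ or $6$. Thus $I_1$ is proportional to ${\rm tr}_Q(B-L)=0$. This covers all gauge and mixed gravitational anomalies, including those that involve $U(1)_Z$ at $O'$.

\paragraph{Global anomalies.}
We work on spin manifolds and use the description of anomalies by inflow \cite{wy}. We enlarge $SU(3)_C\times U(1)_{B-L}$ to $SU(4)_{PS}$, which can only add constraints. We need
\begin{equation}\label{bord}
\Omega_5^{\rm Spin}\big(B(SU(4)\times SU(4))\big)=0 .
\end{equation}
This follows from $\Omega_5^{\rm Spin}(BSU(4))=0$ \cite{gm}, because $BSU(4)\wedge BSU(4)$ has no cells of positive dimension below eight. By (\ref{bord}), both the anomaly of a virtual representation of this group and an invertible bulk phase are determined by their polynomials.

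Anomalies do not depend on masses, so take $m_1=-m_2=M$ large. The unfolded mass is constant, and no light mode is bound to $O$. For one sign of $M$, the modes bound to $O'$ are a left-handed $Q\otimes E_L$ and a right-handed $Q\otimes E_R^*$. Equation (\ref{loc}) can be written as
\[
I_1=I(R_1^+)-\tfrac12I(R)=-I(R_1^-)+\tfrac12I(R),\qquad R=R_1^+\oplus R_1^-.
\]
So a heavy fermion of mass $\pm M$ supplies the inflow $\mp\frac12I(R)$ at $O'$. The total inflow is
\[
-\tfrac12I(Q\otimes F)+\tfrac12I(Q\otimes F^*)=-4I(F).
\]
Its level is an integer, so there is no bulk parity anomaly. It acts as four Weyl fermions in $F$ at each end, with opposite chiralities at the two ends.

At $O$ the representation $F$ of $Sp(4)$ is pseudoreal. Four copies admit a mass term and have no anomaly. At $O'$ the total is the anomaly of
\begin{equation}\label{glob}
Q\otimes(E_L-E_R^*)-4F=(Q-4)\otimes(F-4)-(Q-4)\otimes(F'-4)-4F' .
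\end{equation}
Here $F'=E_R\oplus E_R^*$, and the $4$ in each bracket denotes four singlets. The representation $F'$ is vector-like. It also has determinant one, so each of the two products is pulled back from the virtual representation $({\bf4}-4)\otimes({\bf4}-4)$ of $SU(4)\times SU(4)$. The Chern character of the latter starts in degree eight. By (\ref{bord}) it has no anomaly of any kind.

All anomalies therefore cancel at each fixed point, generation by generation.

\section{Classification of left-right unification}\label{s3}

\subsection{Statement of the result}

Now let the bulk group $G$ be any compact connected group. Let $\sigma_0,\sigma_1$ be any automorphisms with $\sigma_i^2=1$. They need not commute. This includes all Wilson line vacua, since gauging away a constant $A_5$ just conjugates $\sigma_1$. Let $\h$ be the algebra fixed by both, and $\mathfrak t$ a Cartan subalgebra of $\h$.

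Collect the left-handed Weyl components of all bulk fermions in one representation $V$. A Dirac fermion in $R$ contributes $R\oplus R^*$, and a symplectic Majorana fermion contributes a single pseudoreal $R$. The kinetic term along $y$ defines an invariant symplectic form on $V$. The parities $P_i$ are unitary involutions of $V$ that implement $\sigma_i$ and reverse this form. Conjugate boundary conditions are included.

The left-handed zero modes span $V^{++}$, and the symplectic form makes $V^{--}$ its dual. The net number of zero modes of weight $\mu\in\mathfrak t^*$ is therefore
\begin{equation}\label{index}
\N(\mu)=\dim V^{++}_\mu-\dim V^{--}_\mu=\tfrac12\left[\chi_0(\mu)+\chi_1(\mu)\right],\qquad \chi_i(\mu)={\rm tr}\,(P_i|V_\mu).
\end{equation}
The second equality holds because two unitary involutions decompose into blocks of dimension one or two, and both are traceless on each irreducible two-dimensional block. Being an index, $\N$ is unchanged by bulk masses or warping.

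Let $\alpha_L=2\omega_L$ and $\alpha_R=2\omega_R$ be the roots of the two $SU(2)$ factors. Having $N_g$ standard generations means
\begin{equation}\label{std}
\N(\xi\pm\omega_L)=N_g,\qquad \N(\xi\pm\omega_R)=-N_g\qquad\text{for each weight $\xi$ of $Q$},
\end{equation}
with $\N(-\mu)=-\N(\mu)$ and $\N=0$ on all other weights. We call these 32 weights \emph{standard}. Vector-like zero modes are allowed.

\begin{theorem}
Suppose that
\begin{enumerate}
\item[(i)] $\h$ is the Lie algebra of $G_{LR}$ or of $G_{PS}$;
\item[(ii)] $SU(2)_L\times SU(2)_R$ lies in one simple factor $G_W$ of $G$;
\item[(iii)] the bulk fermions give $N_g\ge1$ standard generations.
\end{enumerate}
Then, up to local isomorphism and the exchange of $O$ with $O'$, the group $G_W$ and its parities are one of the seven entries of Table~\ref{tab}. Conversely, each entry occurs for every $N_g$, with no additional fermion zero modes.
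\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$G_W$&$p_0$&$p_1$&group at $O$&group at $O'$\\\hline
1&$Sp(4)$&$1_4$&$(1_2,-1_2)$&$Sp(4)$&$SU(2)\times SU(2)$\\
2&$Sp(4)$&$(1_2,-1_2)$&$(1_2,-1_2)$&$SU(2)\times SU(2)$&$SU(2)\times SU(2)$\\
3&$SU(4)$&outer, (\ref{twist})&$(1_2,-1_2)$&$Sp(4)$&$S(U(2)\times U(2))$\\\hline
4&$Spin(10)$&$1_{10}$&$(-1_4,1_6)$&$SO(10)$&$SO(4)\times SO(6)$\\
5&$Spin(11)$&$(1_{10},-1)$&$(-1_4,1_6,1)$&$SO(10)$&$SO(4)\times SO(7)$\\
6&$Spin(11)$&$(1_{10},-1)$&$(-1_4,1_6,-1)$&$SO(10)$&$SO(5)\times SO(6)$\\
7&$Spin(12)$&$(1_{10},-1_2)$&$(-1_4,1_6,1,-1)$&$SO(10)\times SO(2)$&$SO(5)\times SO(7)$\\\hline
\end{tabular}
\caption{All solutions. The parity $\sigma_i$ is conjugation by the diagonal matrix $p_i$ in the fundamental or vector representation, except for $\sigma_0$ in entry 3. The unbroken part of $G_W$ is $SU(2)_L\times SU(2)_R$ in entries 1--3 and $G_{PS}$ in entries 4--7.}
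\label{tab}
\end{table}

In particular, no exceptional group occurs, and no simple bulk group breaks to exactly $G_{LR}$ with standard bulk generations. The rank of $G_W$ drops by at most one, and it drops only in entries 3 and 7. For $SU(4)_W$ the parities (\ref{twist}) are the only possibility.

\subsection{Chiral weights and restricted roots}

Each $\sigma_i$ maps $\g_W$ to a simple ideal containing $\mathfrak{su}(2)_L$, hence to itself. So $\h_W=\h\cap\g_W$ is an ideal of $\h$:
\[
\h_W=\mathfrak{su}(2)_L\oplus\mathfrak{su}(2)_R\oplus\kk,\qquad
\kk\in\{0,\ \mathfrak u(1),\ \mathfrak{su}(3),\ \mathfrak{su}(3)\oplus\mathfrak u(1),\ \mathfrak{su}(4)\}.
\]
Put $\tW=\mathfrak t\cap\g_W$ and $T=\sigma_1\sigma_0$. Both parities preserve the fixed algebra $\g_W^T$ and agree on it. Their fixed algebra there is $\h_W$. Among the $\sigma_0$-odd elements of $\g_W^T$ that commute with $\tW$, choose a maximal abelian subspace $\mathfrak a$. Then $\mathfrak s=\tW\oplus\mathfrak a$ is a Cartan subalgebra of $\g_W^T$. Both parities act on $\mathfrak s$ by the same orthogonal map $\sigma$, equal to $+1$ on $\tW$ and $-1$ on $\mathfrak a$. We regard $\tW^*$ as the $\sigma$-fixed subspace of $\mathfrak s^*$.

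We use the following standard facts about an automorphism $T$ of a compact simple algebra \cite{ds,kac}. The algebra $\mathfrak s$ is the part of a Cartan subalgebra of $\g_W$ fixed by the diagram automorphism associated with $T$. The nonzero weights of $\mathfrak s$ in the complexification of $\g_W$ form an irreducible root system $\Phi$. If $T$ is inner, $\Phi$ is the root system of $G_W$. If $T$ is outer, it is given by
\begin{equation}\label{fold}
\begin{array}{c|ccccc}
G_W&SU(2n)&SU(2n+1)&Spin(2n+2)&E_6&Spin(8)\text{, triality}\\\hline
\Phi&C_n&BC_n&B_n&F_4&G_2
\end{array}
\end{equation}
We call the roots of maximal length \emph{long}. Their root spaces $\g_\beta$ are one-dimensional, and $[\g_\beta,\g_\gamma]=\g_{\beta+\gamma}$ when all three roots are long. The $\mathfrak s$-weights of every representation lie in
\[
\Lambda=\{\lambda:\ \langle\lambda,\gamma^\vee\rangle\in\mathbb Z\text{ for all }\gamma\in\Phi\},\qquad
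\langle\lambda,\gamma^\vee\rangle=2(\lambda,\gamma)/(\gamma,\gamma).
\]

\begin{lemma}\label{l1}
The restriction of each standard weight to $\tW$ lies in $\Lambda$. Each root of $\h_W$ lies in $\Phi$.
\end{lemma}
\begin{proof}
Decompose $V_\mu$ by the weights $\nu$ of $\mathfrak a$. Each $P_i$ sends $\nu$ to $-\nu$, so only $\nu=0$ contributes to $\chi_i(\mu)$. If $\N(\mu)\ne0$, then $\nu=0$ must occur. This proves the first claim.

A root $\beta$ of $\h_W$ is the restriction of some $\gamma=\beta+\nu\in\Phi$ with $\nu\in\mathfrak a^*$. Choose a standard weight $\mu$ with $\langle\mu,\beta^\vee\rangle=1$. Then $\langle\mu,\gamma^\vee\rangle=|\beta|^2/(|\beta|^2+|\nu|^2)$ is an integer, so $\nu=0$.
\end{proof}

\begin{lemma}\label{l2}
Let $\beta\in\Phi$ be a long root fixed by $\sigma$, and let $\sigma_i$ act on $\g_\beta$ by the sign $\epsilon_i$. Then the reflection $s_\beta$ satisfies
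\[
\chi_i(s_\beta\mu)=\epsilon_i^{\langle\mu,\beta^\vee\rangle}\chi_i(\mu).
\]
In particular, $\N(s_\beta\mu)=\N(\mu)$ whenever $\langle\mu,\beta^\vee\rangle$ is even.
\end{lemma}
\begin{proof}
Let $w=\exp\frac\pi2(E_\beta-E_{-\beta})$. Since $\beta\in\tW^*$, this element maps $V_\mu$ onto $V_{s_\beta\mu}$. If $\epsilon_i=1$, it commutes with $P_i$. If $\epsilon_i=-1$, then $w^{-1}P_iw=w^{-2}P_i$, and $w^2=(-1)^{\langle\mu,\beta^\vee\rangle}$ on $V_\mu$. Taking traces gives the claim.
\end{proof}

Let $\zeta$ be the restriction to $\tW$ of any weight of $Q$. It is orthogonal to $\alpha_L$ and $\alpha_R$. By Lemma~\ref{l1}, $\omega_L+\zeta$ and $\omega_R+\zeta$ lie in $\Lambda$. This leaves few possibilities.

\begin{lemma}\label{l3}
In suitable orthonormal coordinates $e_j$, one of the following holds.
\begin{enumerate}
\item[(a)] $\Phi=C_n$ or $BC_n$ with $n\ge2$, and $\alpha_L=2e_1$, $\alpha_R=2e_2$.
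\item[(b)] $\Phi=D_n$ or $B_n$ with $n\ge3$, or $\Phi=F_4$ with $n=4$. The long roots are $\pm e_i\pm e_j$, and $\alpha_{L,R}=e_1\pm e_2$. Every $\zeta$ has half-odd entries in all positions $3,\dots,n$.
\item[(c)] $\Phi=B_3$ and $\{\alpha_L,\alpha_R\}=\{e_1+e_2,\ e_3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference $\delta=\omega_L-\omega_R$ lies in $\Lambda$. We go through the irreducible systems of rank at least two.

Suppose $\Phi$ is simply laced, with roots of squared length 2. Then $|\delta|^2=1$. The nonzero weights of $E_6,E_7,E_8$ have squared length at least $4/3$, $3/2$, $2$. In the $k$th class of $A_{N-1}$, the squared lengths are $k(N-k)/N$ plus nonnegative even integers. The value 1 occurs only for $N=4$, that is, for $A_3=D_3$. In $D_n$ the weights of length 1 are the $\pm e_j$, together with their triality images when $n=4$. So we may take $\delta=e_2$ and $\alpha_{L,R}=e_1\pm e_2$. The weight $\omega_L+\zeta$ then begins with $(\frac12,\frac12)$, so all its entries are half-odd. This is (b).

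For $B_n$ with $n\ge3$ and for $F_4$, the lattice $\Lambda=\mathbb Z^n\cup(\mathbb Z+\frac12)^n$ is the weight lattice of the system $D_n$ of long roots. If $\alpha_L$ and $\alpha_R$ are both long, the previous paragraph gives (b). Otherwise $|\delta|^2$ is $3/4$ or $1/2$. Only the value $3/4$ with $n=3$ occurs in $\Lambda$, and it gives (c).

For $C_n$ and $BC_n$, including $B_2=C_2$, we have $\Lambda=\mathbb Z^n$. Two orthogonal roots that are congruent modulo $2\Lambda$ have the form $(2e_1,2e_2)$ or $(e_1+e_2,e_1-e_2)$. In the second case $\omega_L+\zeta\notin\Lambda$. The first case is (a).

For $G_2$ the rank forces $\zeta=0$. No root of $G_2$ is twice a weight, so this case does not occur.
\end{proof}

We also need a fact of linear algebra. The irreducible unitary representations of a group generated by two involutions are all of real type. Let $p_0,p_1$ be orthogonal or unitary symplectic matrices with $p_i^2=1$, and decompose the space as $\bigoplus_j\rho_j\otimes M_j$ with the $\rho_j$ irreducible and distinct. The common centralizer of $p_0,p_1$ is then
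\begin{equation}\label{cent}
\textstyle\bigoplus_j\mathfrak{so}(M_j)\qquad\text{or}\qquad\bigoplus_j\mathfrak{sp}(M_j),
\end{equation}
respectively.

\subsection{Symplectic and unitary groups}

Assume case (a). Then $G_W=Sp(2n)$, or $G_W=SU(N)$ with $T$ outer. The fundamental representation is $({\bf2},{\bf1})\oplus({\bf1},{\bf2})\oplus F_0$, where $F_0$ consists of singlets.

\paragraph{$G_W=Sp(2n)$.}
Each $\sigma_i$ is conjugation by some $p_i$ with $p_i^2=\pm1$. On $({\bf2},{\bf1})$ the matrix $p_i$ is a scalar that preserves the symplectic form, so $p_i^2=1$. By (\ref{cent}), $\h_W$ is a sum of symplectic algebras, and hence $\kk=0$. A nonzero $F_0$ would contribute a further summand, so $F_0=0$ and $G_W=Sp(4)$. Up to sign each $p_i$ is $1_4$ or $(1_2,-1_2)$, and they cannot both be $1_4$. These are entries 1 and 2.

\paragraph{$G_W=SU(N)$.}
Exactly one parity is outer, say $\sigma_0$. Its fixed algebra preserves a nondegenerate bilinear form, which is symmetric or antisymmetric. The form restricts nondegenerately to the doublet $({\bf2},{\bf1})$, so it is antisymmetric. Thus the group at $O$ is $Sp(N)$, and $\dim F_0=2m$ is even.

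Suppose $m\ge1$. Both parities preserve $\mathfrak{su}(F_0)$. Their fixed algebras in it have dimensions $m(2m+1)$ and at least $2m^2-1$. The intersection lies in $\kk$, so
\[
\dim\kk\ \ge\ m(2m+1)+(2m^2-1)-(4m^2-1)=m .
\]
There are two possibilities.
\begin{itemize}
\item $\kk=\mathfrak u(1)$. Then $m=1$ and $n=3$, so $\sigma=1$.
\item $\kk\supset\mathfrak{su}(3)$. By Lemma~\ref{l1} we can take the simple roots of $\mathfrak{su}(3)$ to be $e_3-e_4$ and $e_4-e_5$. The signed permutation $\sigma$ fixes both, so it fixes $e_3,e_4,e_5$.
\end{itemize}
In either case Lemma~\ref{l2} applies to $\beta=2e_3$.

The exchange $\pi:e_1\leftrightarrow e_2$ is realized by an element of $Sp(N)$, which commutes with $P_0$. Hence $\chi_0(\pi\mu)=\chi_0(\mu)$. By (\ref{std}), $\N(\pi\mu)=-\N(\mu)$. Inserting both relations in (\ref{index}) gives
\[
\N(\mu)=\tfrac14\left[\chi_1(\mu)-\chi_1(\pi\mu)\right].
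\]
Lemma~\ref{l2} now gives $\N(s_\beta\mu)=\pm\N(\mu)$ for all $\mu$. So $s_\beta$ must preserve the set of standard weights.

If $\kk=\mathfrak u(1)$, then $s_\beta$ reverses $B-L$ and leaves color unchanged. The image of a quark weight is not standard, which is a contradiction.

If $\kk\supset\mathfrak{su}(3)$, the three quark weights of $Q$ have entries $(t+1,t,t)$ and its permutations in positions $3,4,5$, with $t\in\mathbb Z$. The weights of $Q$ sum to zero, so the lepton has entries $-(3t+1)(1,1,1)$. Its image under $s_\beta$ has pairing $2(3t+1)$ with $(e_3-e_4)^\vee$. Standard weights have pairing $0$ or $\pm1$, so this is again a contradiction.

Hence $m=0$ and $G_W=SU(4)$. The symplectic form is block diagonal, and a phase rotation of the blocks brings it to $J$. The inner parity is scalar on each block and must break $Sp(4)$, so it is conjugation by $p$. This is entry 3.

\subsection{Unification with $U(1)_{B-L}$ but without color}

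In cases (b) and (c), every $\zeta$ is nonzero, including that of the lepton. So $\kk$ contains $B-L$. Here we exclude $\kk=\mathfrak u(1)$. In that case $\tW$ has dimension three, and $\zeta=u$ for quarks and $\zeta=-3u$ for leptons, with $u\neq0$.

\paragraph{Case (c).}
The rank of $\Phi$ is three, so $\kk=\mathfrak u(1)$ is the only option and $\sigma=1$. We have $u=t(e_1-e_2)$, and $t$ is half-odd because $u+e_3/2\in\Lambda$. The weights $\mu=(-3t,3t,\pm\frac12)$ are standard. For one of the two signs, the pairing with the long root $\beta=e_1+e_3$ is even. Then $\N(s_\beta\mu)\ne0$ by Lemma~\ref{l2}. But $s_\beta\mu$ has third entry $3t$, while standard weights have third entry $0$ or $\pm\frac12$. So case (c) is impossible.

\paragraph{Case (b).}
The map $\sigma$ preserves the long roots and fixes $e_1,e_2$, so it is a signed permutation. On the coordinates $3,\dots,n$ its fixed space is spanned by $u$, which has no zero entry. Hence either $n=3$ and $\sigma=1$, or $n=4$ and, after a choice of sign, $\sigma$ exchanges $e_3$ and $e_4$.

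For $n=3$ we have $u=te_3$ with $t$ half-odd. One of the standard weights $\mu=(\pm\frac12,\frac12,-3t)$ has even pairing with $\beta=e_1+e_3$. Its reflection has first entry $3t$ and is not standard. This contradicts Lemma~\ref{l2}.

For $n=4$ take $\beta=e_3+e_4$. We claim that $\epsilon_0=\epsilon_1=-1$. Let $w\in SU(2)_L\times SU(2)_R$ be the product of the two Weyl elements. It reverses $e_1$ and $e_2$ and commutes with $\sigma_i$. It acts trivially on $\g_\beta$, because none of $\beta\pm\alpha_L$, $\beta\pm\alpha_R$ is a root. Also $w^2=1$ on $\g_{e_1+e_3}$. For nonzero $X\in\g_{e_1+e_3}$ we have $w\sigma_iX\in\g_{e_4-e_1}$, so $Y=[X,w\sigma_iX]$ spans $\g_\beta$. Then
\[
\sigma_iY=w\sigma_iY=[w\sigma_iX,\,w^2X]=-Y,
\]
as claimed. Lemma~\ref{l2} gives $\N(s_\beta\mu)=\pm\N(\mu)$ for all $\mu$. But $s_\beta$ reverses $B-L$ and leaves color unchanged, which is impossible as before.

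\subsection{Unification with $SU(4)_{PS}$}

What remains is case (b) with $\kk=\mathfrak{su}(3)\oplus\mathfrak u(1)$ or $\mathfrak{su}(4)$. Now $\dim\tW=5$, so $\Phi=D_n$ or $B_n$ with $n\ge5$. We can take the simple color roots to be $e_3-e_4$ and $e_4-e_5$. Then $\sigma$ fixes $e_1,\dots,e_5$, and these span $\tW^*$. Each $\zeta$ lies in $\tW^*$ and has nonzero entries in all positions $3,\dots,n$. Therefore $n=5$. By (\ref{fold}), $G_W$ is $Spin(10)$ with $T$ inner, $Spin(11)$, or $Spin(12)$ with $T$ outer.

Write $G_W=Spin(N)$. Each $\sigma_i$ is conjugation by some $p_i\in O(N)$ with $p_i^2=\pm1$. The group $SU(2)_L\times SU(2)_R$ acts on the vector representation as $SO(4)$ on one copy of $\mathbb R^4$. On this subspace $p_i=\pm1$, so $p_i^2=1$. By (\ref{cent}), $\h_W$ has no ideal $\mathfrak{su}(3)$. Thus $\kk=\mathfrak{so}(6)$, with roots $\pm e_i\pm e_j$ for $3\le i<j\le5$. Up to an overall sign,
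\[
p_i=(a_i1_4,\ 1_6,\ r_i),\qquad a_i=\pm1,\quad r_i\in O(N-10).
\]

For $\beta=e_1+e_3$ we have $\epsilon_i=a_i$. The 16 weights with $\N=+N_g$ form a half-spinor of $D_5$. This set is preserved by $s_\beta$ and contains weights with $\langle\mu,\beta^\vee\rangle=1$. Lemma~\ref{l2} therefore excludes $a_0=a_1=-1$. The choice $a_0=a_1=1$ leaves $SO(10)$ unbroken. So we may take $a_0=1$ and $a_1=-1$. For $N=10$ this is entry 4.

For $N=11$ the $r_i$ are signs. For $N=12$, since $T$ is outer, one $r_i$ is a reflection and the other is $\pm1_2$. In both cases $r_0$ and $r_1$ are simultaneously diagonal. A common eigenvector with $r_0=+1$ has the same parities as $\mathbb R^4$ or as $\mathbb R^6$, and would enlarge the unbroken group. Hence $r_0=-1$. This gives entries 5 and 6 for $N=11$, and entry 7 for $N=12$. The list is complete.

\subsection{Realization of the seven solutions}

It remains to give bulk fermions whose zero modes are exactly one generation. In entries 1--3 we add the factor $SU(3)_C\times U(1)_{B-L}$ or $SU(4)_{PS}$ with trivial parities. In entries 4--7, let $\Gamma_{(4)}$ and $\Gamma_{(6)}$ be the chirality operators of $SO(4)$ and $SO(6)$. They equal $+1$ on $({\bf2},{\bf1})$ and on $Q$, respectively. Put $\Gamma_{(10)}=\Gamma_{(4)}\Gamma_{(6)}$.
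\begin{enumerate}
\item Two Dirac fields $Q\otimes{\bf4}$ with $(P_0,P_1)=(\pm1,p)$.
\item One Dirac field $Q\otimes{\bf4}$ with $(p,p)$, as in \cite{cf}.
\item The fields (\ref{ferm}).
\item Two Dirac fields ${\bf16}$ with $(1,\pm\Gamma_{(4)})$.
\item One Dirac field ${\bf32}$ with $(\Gamma_{(10)},\Gamma_{(4)})$, as in \cite{hy}.
\item Two symplectic Majorana fields ${\bf32}$ with $(\Gamma_{(10)},\pm\Gamma_{(6)})$.
\item Symplectic Majorana fields ${\bf32}\oplus{\bf32}'$ with $(\Gamma_{(10)},\Gamma_{(4)}\Gamma_{12})$, where $\Gamma_{12}$ is the twelfth Dirac matrix of $Spin(12)$.
\end{enumerate}
In the first six the zero modes are read off from the signs. In entry 6 the parities reverse the symplectic form because their eigenspaces are isotropic.

In entry 7 the same holds for $P_0$. The parity $P_1$ exchanges ${\bf32}$ and ${\bf32}'$, and we choose the relative sign of their symplectic forms so that it reverses the sum. The subspace $P_0=+1$ is ${\bf16}_{+1}\oplus{\bf16}_{-1}$ under $SO(10)\times SO(2)$. The parity $P_1$ commutes with $P_0$ and exchanges these two summands. So $V^{++}$ is a single ${\bf16}$. This completes the proof of the theorem. \hfill$\square$

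\medskip
The $Spin(12)$ model also has no perturbative localized anomaly. At $O$ the representation ${\bf16}_{+1}\oplus{\bf16}_{-1}$ is anomaly free. At $O'$ the group $SO(5)\times SO(7)$ has neither a cubic invariant nor a $U(1)$ factor.

\section{Phenomenology discussions}\label{s4}

We return to the $SU(4)_W$ model of Section~\ref{s2}, in flat space.

\subsection{Left-right parity and the Higgs sector}

Take $m_2=-m_1$, so that the unfolded field has a constant mass. Let $w\in Sp(4)$ exchange the two blocks of $F$, so that $wpw^{-1}=-p$. Consider
\[
\Psi(t,\vec x,y)\ \longrightarrow\ \gamma^0w\,\Psi(t,-\vec x,-y),
\]
with the corresponding transformation of the gauge fields. It is a rotation of the four spatial coordinates followed by a constant gauge transformation, so it preserves the bulk action. It reverses both $\gamma$ and $p$, so it preserves the boundary conditions. It also preserves the relation $A_\mu(-y)=\sigma_0A_\mu(y)$, because $w\in Sp(4)$. On the zero modes it is the left-right parity. If the brane terms respect it, then $g_L=g_R$ holds to all orders until it is spontaneously broken.

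The usual Higgs fields can be placed on $O'$ with zero $U(1)_Z$ charge. They are a bidoublet $\phi$ and triplets $\Delta_{L,R}$ with $B-L=2$. The gauge symmetry at $O'$ allows $\bar\Psi_{1L}\phi\Psi_{2R}$, and for leptons also $\Psi_{1L}^TC\Delta_L\Psi_{2L}$ and $\Psi_{1R}^TC\Delta_R\Psi_{2R}$. These reduce to the Yukawa couplings of the minimal left-right model.

\subsection{Stability of the vacuum}

The field $A_5$ has a zero mode in a real $({\bf2},{\bf2})$. We must check that its potential does not break $SU(2)_L\times SU(2)_R$ at the compactification scale \cite{hosotani}. Up to gauge transformations there is one Wilson line angle, $0\le\theta\le\pi/2$. We include the gauge fields and the bulk fermions at one loop, and neglect brane kinetic terms and brane vacuum expectation values.

In the vector representation of $SO(6)\simeq SU(4)$, the parity $\sigma_0$ reflects a unit vector, and $\sigma_1$ reverses a plane containing it. The Wilson line tilts the vector out of the plane by $\theta$. So $T$ has eigenvalues $(1,1,1,-1,e^{2i\theta},e^{-2i\theta})$. In the adjoint, the $\theta$-dependent eigenvalues are three pairs $e^{\pm2i\theta}$ and one pair $-e^{\pm2i\theta}$. They give three vector towers with masses $|\theta+n\pi|/L$ and one with masses $|\theta+(n+\frac12)\pi|/L$, where $n\in\mathbb Z$.

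There are $4N_g$ unfolded fermions in $F$, with constant masses $m_f$. Each splits into two identical blocks. In each block, the directions allowed for $\Psi_L$ at the two ends differ by the angle $\theta$. At Euclidean momentum $k$, the transfer matrix of $(\Psi_L,\Psi_R)$ across the interval is
\[
\exp\left[2L\begin{pmatrix}m_f&k\\k&-m_f\end{pmatrix}\right].
\]
It has determinant one, and both off-diagonal entries equal
\[
b_f=\frac{k}{\omega_f}\sinh(2\omega_fL),\qquad \omega_f=\sqrt{k^2+m_f^2}.
\]
The determinant of the boundary conditions is then $(1+b_f^2)\sin^2\theta+b_f^2\cos^2\theta=b_f^2+\sin^2\theta$. Counting three states per vector and four per Dirac fermion, we find
\begin{align}
V(\theta)-V(0)=\int\!\frac{d^4k}{(2\pi)^4}\bigg\{&\frac92\ln\Big(1+\frac{\sin^2\theta}{\sinh^2kL}\Big)+\frac32\ln\Big(1-\frac{\sin^2\theta}{\cosh^2kL}\Big)\nonumber\\
&-4\sum_{f=1}^{4N_g}\ln\Big(1+\frac{\sin^2\theta}{b_f^2}\Big)\bigg\}.
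\end{align}
Since $\sinh x/x$ is increasing, $b_f\ge\sinh 2kL$, with equality only for $m_f=0$. Up to a $\theta$-independent term,
\[
\int\!\frac{d^4k}{(2\pi)^4}\ln(\sinh^2k\ell+\sin^2\theta)=-\frac{3}{32\pi^2\ell^4}\sum_{n\ge1}\frac{\cos2n\theta}{n^5}.
\]
Using this with $\ell=L$ for the gauge fields and $\ell=2L$ for the fermions gives
\begin{equation}\label{pot}
V(\theta)-V(0)\ \ge\ \frac{3}{32\pi^2L^4}\left[(3-N_g)\sum_{n\ \rm odd}\frac{1-\cos2n\theta}{n^5}+(6-N_g)\sum_{n\ \rm even}\frac{1-\cos2n\theta}{n^5}\right].
\end{equation}
For $\theta\ne0$, equality holds only when all $m_f$ vanish.

For $N_g\le3$ every term is nonnegative, so $\theta=0$ is a global minimum for all bulk masses. It is the only one, except that for $N_g=3$ with all $m_f=0$ it is degenerate with $\theta=\pi/2$. Moreover
\[
V''(0)\ \ge\ \frac{3\,\zeta(3)}{8\pi^2L^4}\Big(\frac{27}{8}-N_g\Big)>0,
\]
where $\zeta$ is now the Riemann function. The $A_5$ bidoublet therefore has a positive squared mass. For $N_g\ge4$ and vanishing masses, (\ref{pot}) is an equality and gives $V(\pi/2)<V(0)$. The bound $N_g\le3$ is thus sharp.

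\section{Conclusions}\label{s5}

Rank reduction can remove the anomalous $U(1)_Z$ of $SU(4)_W$ unification while keeping all quarks and leptons in the bulk. It requires the symplectic outer automorphism at one fixed point and an inner parity at the other. The resulting model has exactly the fermions of the minimal left-right model, and no perturbative or global anomaly at either fixed point. With three generations its one-loop Wilson line potential has a global minimum at the left-right symmetric point.

This model is one of only seven ways to unify $SU(2)_L\times SU(2)_R$ on a five-dimensional orbifold with standard bulk generations and with exactly $G_{LR}$ or $G_{PS}$ unbroken. The only other one that lowers the rank is the $Spin(12)$ model, which also unifies $SU(4)_{PS}$. The classification does not cover generations placed on branes, unbroken groups with additional factors, or more than five dimensions. The global anomalies and the vacuum of the $Spin(12)$ model remain to be studied.

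\begin{thebibliography}{99}
\bibitem{lr} R.~N.~Mohapatra and J.~C.~Pati, Phys. Rev. D 11 (1975) 566; G.~Senjanovi\'c and R.~N.~Mohapatra, Phys. Rev. D 12 (1975) 1502.
\bibitem{ps} J.~C.~Pati and A.~Salam, Phys. Rev. D 10 (1974) 275.
\bibitem{shafi} Q.~Shafi and Z.~Tavartkiladze, hep-ph/0108247.
\bibitem{gmn} I.~Gogoladze, Y.~Mimura and S.~Nandi, hep-ph/0301014.
\bibitem{cf} N.~Cosme and J.-M.~Fr\`ere, hep-ph/0303037.
\bibitem{blwy} C.~Balazs, T.~Li, F.~Wang and J.~M.~Yang, arXiv:0905.2346.
\bibitem{acp} K.~Agashe, R.~Contino and A.~Pomarol, Nucl. Phys. B 719 (2005) 165.
\bibitem{so10} R.~Derm\'i\v{s}ek and A.~Mafi, hep-ph/0108139; H.~D.~Kim and S.~Raby, hep-ph/0212348.
\bibitem{hy} Y.~Hosotani and N.~Yamatsu, arXiv:1504.03817.
\bibitem{cacc1} G.~Cacciapaglia, A.~S.~Cornell, A.~Deandrea, W.~Isnard, R.~Pasechnik, A.~Preda and Z.-W.~Wang, arXiv:2409.16137.
\bibitem{cacc2} G.~Cacciapaglia et al., arXiv:2501.13118.
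\bibitem{hmr} A.~Hebecker and J.~March-Russell, hep-ph/0107039.
\bibitem{quiros} M.~Quir\'os, hep-ph/0302189.
\bibitem{kky} Y.~Kawamura, K.~Kojima and T.~Yamashita, arXiv:2608.24050.
\bibitem{lwy} T.~Li, F.~Wang and J.~M.~Yang, arXiv:0901.2161.
\bibitem{acg} N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, hep-th/0103135.
\bibitem{sssz} C.~A.~Scrucca, M.~Serone, L.~Silvestrini and F.~Zwirner, hep-th/0110073.
\bibitem{gq} G.~von Gersdorff and M.~Quir\'os, hep-th/0305024.
\bibitem{wy} E.~Witten and K.~Yonekura, arXiv:1909.08775.
\bibitem{gm} I.~Garc\'ia-Etxebarria and M.~Montero, arXiv:1808.00009.
\bibitem{ds} J.~de Siebenthal, Comment. Math. Helv. 31 (1956) 41.
\bibitem{kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990, Secs.~7.9 and 8.1--8.3.
\bibitem{hosotani} Y.~Hosotani, Phys. Lett. B 126 (1983) 309.
\end{thebibliography}

\end{document}
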